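\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{theomain}{Theorem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Hyp}[1]{\mathrm{(H)}_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sech}{sech}

\numberwithin{equation}{section}

\begin{document}

\title{Area laws and purification of monitored Gaussian circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
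We consider lattices of bosonic modes driven by local Gaussian gates and subject to random Gaussian measurements. Zhou and Chen predicted that these circuits, unlike qubit circuits, have no measurement-induced entanglement transition. We prove this prediction for every positive measurement rate and in every dimension. The gates are arbitrary, apart from a bound on their squeezing, and may be chosen by feedback. Correlations decay exponentially, all R\'enyi entropies of positive order obey an area law, and $N$ modes purify in time $O(\log N)$. Without locality the purification time is at most polynomial in $N$, and we give an example in which it exceeds $\sqrt N$. The main tool is a localisation estimate for random Riccati flows.
\end{abstract}

\section{Introduction}

This article is concerned with the entanglement of many bosonic modes under repeated Gaussian gates and measurements, and with the random Riccati flow followed by their conditional covariance matrix.

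Our motivation is the theory of measurement-induced phase transitions \cite{li,skinner}. In a generic circuit of qubits, frequent measurements keep the entanglement of a region proportional to its boundary. Below a critical measurement rate, the entanglement is instead expected to be proportional to the volume. In that phase a mixed initial state stays mixed for a time exponential in the system size \cite{gullans}, so that the circuit acts as a quantum memory.

For bosonic modes, unmonitored Gaussian circuits generate unbounded entanglement \cite{zhuang}. Nevertheless, Zhou and Chen \cite{zhou} found numerically that a random one-dimensional Gaussian circuit obeys an area law at every positive measurement rate. They explained this by a comparison of time scales, and predicted that the transition is also absent from other non-unitary Gaussian dynamics. Area laws have since been found for continuously monitored harmonic chains with constant coefficients \cite{minoguchi,young,yokomizo}, where Fourier analysis is available. The search for bosonic transitions has turned to long-range measurements \cite{yokomizo} and to non-Gaussian ingredients \cite{patel,komissarov}.

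To our knowledge the prediction has not been proved, even for the model of \cite{zhou}. The rigorous entanglement bounds in \cite{shou} concern passive circuits without measurements, and the purification rates in \cite{bompais} concern a fixed finite-dimensional system. The no-go theorems for Gaussian error correction \cite{niset,vuillot} treat one round of encoding and decoding, and do not bound the entanglement of conditional states.

We prove the prediction on all graphs of subexponential growth, with no genericity assumption on the gates. We also show where it stops being valid: fast purification can fail on the complete graph, and the area law can fail when only one quadrature is measured. The article is arranged as follows.

{\small
\setcounter{tocdepth}{2}
\tableofcontents
}

\subsection{Monitored Gaussian circuits}\label{sec-model}

Let $\Lambda$ be a connected graph with $N<\infty$ vertices and graph distance $d$. Each site $z$ carries one mode, with quadratures $\hat r_z=(\hat q_z,\hat p_z)$ and $[\hat q_z,\hat p_z]=\mathrm{i}$. The second moment matrix of a state has entries $\langle \hat r^k\hat r^l+\hat r^l\hat r^k\rangle$, where $\hat r^k$ runs over the $2N$ quadratures. The covariance matrix is its centred version, so the vacuum has covariance $I$. We set
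$$
\omega:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\qquad\mbox{and}\qquad \Omega:=\bigoplus_{z\in\Lambda}\omega .
$$

Fix $0<p\leq 1\leq\kappa$. At each time $t\geq1$ we first apply a Gaussian unitary gate, given by a symplectic matrix $S_t$. Then each site undergoes one of the following instruments, which we label by a number $D$ and a $(2\times2)$-matrix $G$.
\begin{itemize}
\item {\em No measurement}: $D=1$ and $G=0$.
\item {\em Heterodyne measurement} of strength $\beta\in(0,\infty]$: $D=\sech\beta$ and $G=(\tanh\beta)\,I$. Up to displacements, the Kraus operator is $e^{-\beta\hat n}$, with $\hat n$ the number operator. For $\beta=\infty$ the mode is projected on a coherent state and returned to the vacuum.
\item {\em Homodyne measurement} of strength $\gamma\in(0,\kappa]$ along a unit vector $u\in\RR^2$: $D=1$ and $G=\gamma uu'$. The Kraus operators are proportional to $\exp(-\gamma(u'\hat r_z-y)^2/2)$, $y\in\RR$.
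\end{itemize}
In each case we put $R:=\omega G\omega'$. We write $(D_t(z),G_t(z),R_t(z))$ for the labels at site $z$ and time $t$, and $(D_t,G_t,R_t)$ for the corresponding block-diagonal matrices. The {\em circuit} is the sequence of gates and instruments.

Given the circuit and the outcomes, a Gaussian state remains Gaussian, and a pure state remains pure. The covariance matrix follows a Kalman filter recursion (cf.\ \cite{doherty}). One time step is the map
\begin{equation}\label{riccati}
\Phi_t(V):=R_t+D_tV^-(I+G_tV^-)^{-1}D_t\qquad\mbox{with}\qquad V^-:=S_tVS_t'.
\end{equation}
A derivation is included in the Appendix. The outcomes do not appear in (\ref{riccati}), so the formula also covers post-selected measurements.

\begin{defi}
For any symmetric matrix $Q\geq0$ we set $\phi_0(Q):=Q$ and $\phi_t(Q):=\Phi_t(\phi_{t-1}(Q))$. We write $V_t:=\phi_t(I)$ for the flow started from the vacuum.
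\end{defi}

The circuit is random, and adapted to a filtration $(\Fa_t)_{t\geq0}$ that may also contain the outcomes. We use the following three conditions.
\begin{itemize}
\item[$\Hyp0$] The matrix $S_t$ is $\Fa_{t-1}$-measurable, $\Vert S_t\Vert\leq\kappa$, and $S_t(i,j)=0$ when $d(i,j)>1$.
\item[$\Hyp1$] Given $\Fa_{t-1}$, the instruments used at time $t$ on the different sites are independent, and
$$\EE\left[G_t(z)\,|\,\Fa_{t-1}\right]\geq p\,I\qquad\mbox{for all } z\in\Lambda .$$
\item[$\Hyp2$] Every ball of radius $r$ in $\Lambda$ has at most $b(r)$ sites, where $b$ is a given non-decreasing function such that $r^{-1}\log b(r)\rightarrow0$.
\end{itemize}
The gates may therefore depend in any way on the past record, but they do not know the next measurement positions. Condition $\Hyp1$ holds if each site is projected on a coherent state with probability $p$, independently of everything else. Condition $\Hyp2$ holds for boxes and tori in any fixed dimension. Gates of any fixed range are covered by adding edges to $\Lambda$.

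\subsection{Observability and localisation}

\subsubsection{Discussion: The lack of uniform bounds}

Classical stability results for Riccati flows rely on uniform bounds on the observability and controllability Gramians; see e.g.\ \cite{bishop}. Known results on spatial decay make uniform regularity assumptions of the same type \cite{shin1,shin2}. The theory for stationary random coefficients \cite{bougerol} applies in fixed dimension, and gives no rate that is uniform in $N$.

Uniform bounds are false in our setting. Suppose each site is squeezed by a factor $\kappa$ per step and projected with probability $p$. A site escapes $m$ successive measurements with probability $(1-p)^m$, and its variance is then at least $\kappa^{2m}$. Hence $\sup_t\EE\Vert V_t(z,z)\Vert^s=\infty$ as soon as $\kappa^{2s}(1-p)>1$. Moreover, the gates are free to move information away from the places where it would be seen.

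\subsubsection{Discussion: Method of proof}

We represent the columns of $\phi_t(Q)$ by solutions of the Hamiltonian system attached to (\ref{riccati}). A quadratic form increases along these solutions, as in \cite{wojtkowski,bougerol}. In our case the gates transport this form locally, and the measurements produce it at a non-negative rate $\sigma$.

The key step shows that, with high probability, a solution is bounded at a point by the values of $\sigma$ in its backward light cone. We follow the subspace of directions that have not yet been observed. Whatever the gates, its expected dimension drops by a fixed factor at each step. This is similar in spirit to the loss of information in noisy reversible circuits \cite{aharonov}.

The points where this bound fails are too sparse to percolate. The hole-filling device of Widman \cite{widman}, applied to level sets of a first-passage time, then gives exponential decay. We express the decay through fractional moments, as in \cite{aizenman}. The final passage from correlations to entropies follows the approach used for oscillator ground states in \cite{cramer,nachtergaele,beaud}.

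\subsection{Some basic notation}

A prime denotes transposition, $|\cdot|$ is the Euclidean norm or the cardinality, and $\Vert\cdot\Vert$ is the operator norm. Symmetric matrices are compared in the Loewner order. For a matrix $V$ on $\RR^{2N}$, we write $V(i,j)$ for its $(2\times2)$-blocks, $V(A,B)$ for the submatrix indexed by $A,B\subset\Lambda$, and $V(A):=V(A,A)$. The boundary $\partial A$ is the set of sites in $A$ with a neighbour outside $A$.

We let $\Ent_\alpha(V)$ be the R\'enyi entropy of order $\alpha>0$ of a Gaussian state with covariance $V$. The order $\alpha=1$ is the von Neumann entropy. Thus $\Ent_\alpha(V_t(A))$ is the entanglement entropy between $A$ and its complement.

We say that a circuit is {\em outcome-blind} if its gates and instruments are chosen without using the outcomes. They may still use the earlier measurement positions. For such a circuit and an arbitrary initial state, let $\overline{\Ent}_t(A)$ be the von Neumann entropy of the conditional state on $A$ at time $t$, averaged over the outcomes with Born's rule while the circuit is kept fixed.

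The letters $c,C$ denote positive constants that depend only on $(b,p,\kappa)$ and may change from line to line. We also set
\begin{equation}\label{constants}
\varrho:=p/(2\kappa)\qquad\mbox{and}\qquad K:=100\,\kappa^3/p .
\end{equation}

\subsection{Statement of the main results}

Our first result shows that there is no entanglement transition.

\begin{theomain}\label{theo-1}
Assume $\Hyp0$, $\Hyp1$ and $\Hyp2$. There exists $s_0=s_0(p,\kappa)\in(0,1]$ such that for all $t\geq0$ and $i,j\in\Lambda$,
\begin{equation}\label{clustering}
\EE\left[\Vert V_t(i,j)\Vert^{s_0}\right]\leq C\,e^{-c\,d(i,j)} .
\end{equation}
For any $\alpha>0$ there is a constant $C_\alpha$, depending only on $(\alpha,b,p,\kappa)$, such that for all $t\geq0$ and $A\subset\Lambda$,
\begin{equation}\label{area}
\EE\left[\Ent_\alpha(V_t(A))\right]\leq C_\alpha\,|\partial A| .
\end{equation}
\end{theomain}

The proof is in Section~\ref{sec-area}. The model of \cite{zhou} is treated in Section~\ref{sec-zhou}.

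Our second result shows that there is no purification transition either. It also extends the area law to other initial states, which need not be Gaussian.

\begin{theomain}\label{theo-2}
Assume $\Hyp0$, $\Hyp1$ and $\Hyp2$, and let $t\geq C\log(2N)$. On an event of probability at least $1-e^{-ct}$, determined by the circuit, we have
\begin{equation}\label{forget}
(1-e^{-ct})\,V_t\leq\phi_t(Q)\leq(1+e^{-ct})\,V_t\qquad\mbox{for all } Q\geq0 .
\end{equation}
If the circuit is outcome-blind, then on the same event, for every initial state with finite second moments and every $A\subset\Lambda$,
\begin{equation}\label{nongauss}
\overline{\Ent}_t(A)\leq\Ent_1(V_t(A))+2\,|A|\,e^{-ct/2}.
\end{equation}
In particular $\overline{\Ent}_t(\Lambda)\leq 2Ne^{-ct/2}$.
\end{theomain}

The proof is in Section~\ref{sec-pur}. The bounds do not depend on the energy of the initial state. The order $\log N$ is optimal, since for projective measurements with $p<1$ this much time passes before every site has been measured.

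Our third result describes what remains when the geometry is arbitrary. On the complete graph, $\Hyp0$ allows every symplectic matrix of norm at most $\kappa$.

\begin{theomain}\label{theo-3}
\begin{enumerate}
\item Assume $\Hyp0$ and $\Hyp1$ only. There exists $a=a(p,\kappa)$ such that for any $\delta\in(0,1/2]$ and $t\geq(2N)^a\log(1/\delta)$, with probability at least $1-\delta$,
$$(1-\delta)\,V_t\leq\phi_t(Q)\leq(1+\delta)\,V_t\qquad\mbox{for all } Q\geq0 .$$
\item There exists $p_0>0$ with the following property. Let $\Lambda$ be complete, and let each site be projected on a coherent state independently with probability $p\in(0,p_0]$ at each step. Then there are outcome-blind gates satisfying $\Hyp0$ with $\kappa=25$, and an $\Fa_0$-measurable initial covariance $Q$, such that
$$
\PP\left(\Ent_1(\phi_t(Q))\geq1\ \mbox{ for all } 1\leq t\leq\sqrt N\right)\longrightarrow1\qquad\mbox{as } N\rightarrow\infty.
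$$
\end{enumerate}
\end{theomain}

The two assertions are proved in Sections~\ref{sec-pur} and \ref{sec-slow}. Thus no geometry supports an exponentially long memory, but $\Hyp2$ cannot be dropped from Theorem~\ref{theo-2}. We do not attempt to find the true dependence of the constants on $p$ as $p\rightarrow0$.

\subsection{Some background results}

\subsubsection{Gaussian states}

The following facts can be found in \cite{serafini,weedbrook}. A real symmetric matrix $V$ is a covariance matrix if and only if $V+\mathrm{i}\Omega\geq0$. The corresponding Gaussian state is pure if and only if
\begin{equation}\label{pure}
V\Omega V=\Omega,\qquad\mbox{and then}\qquad V^{-1}=\Omega V\Omega'.
\end{equation}
The eigenvalues of $\Omega V$ are $\pm\mathrm{i}\nu_k$, where $\nu_k\geq1$ are the symplectic eigenvalues, and
\begin{equation}\label{renyi}
\Ent_\alpha(V)=\sum_kg_\alpha(\nu_k),\qquad g_\alpha(\nu):=\frac{1}{1-\alpha}\log\frac{(1-u)^\alpha}{1-u^\alpha}\quad\mbox{with}\quad u:=\frac{\nu-1}{\nu+1}.
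\end{equation}
The function $g_1$ is defined by continuity. The map $\alpha\mapsto g_\alpha(\nu)$ is non-increasing, $g_{1/2}=\operatorname{arccosh}$, and $\frac{d}{d\nu}g_1(\nu)=\operatorname{artanh}(1/\nu)$.

A Gaussian channel without displacement acts on second moment matrices by an affine map $Q\mapsto XQX'+Y$, whether or not the input is Gaussian. Any state whose second moment matrix is at most $V$ has von Neumann entropy at most $\Ent_1(V)$; see also \cite{wolf}.

\subsubsection{Singular value inequalities}

Let $s_1(X)\geq s_2(X)\geq\ldots$ be the singular values of $X$. For $0<s\leq1$, the inequalities of Weyl, Horn and Rotfel'd \cite{bhatia} give
\begin{equation}\label{weyl}
\sum_{\mu}|\mu|^{s/2}\leq\sum_k\left(s_k(X)s_k(Y)\right)^{s/2}\qquad\mbox{and}\qquad
\sum_ks_k(X+Y)^s\leq\sum_ks_k(X)^s+\sum_ks_k(Y)^s ,
\end{equation}
where $\mu$ runs over the eigenvalues of $XY$, counted with multiplicity.

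\section{Random Riccati flows}

Throughout this section we assume $\Hyp0$ and $\Hyp1$. We fix a horizon $T\geq1$ and set $\Gamma:=\Lambda\times\{0,\ldots,T\}$.

\subsection{Hamiltonian trajectories}

\begin{defi}
A trajectory is a sequence $\xi_t=(x_t,\lambda_t)\in\RR^{2N}\times\RR^{2N}$, $0\leq t\leq T$, such that for $t\geq1$,
\begin{equation}\label{ham}
x_t=D_tx_t^-+R_t\lambda_t\qquad\mbox{and}\qquad\lambda_t^-=D_t\lambda_t-G_tx_t^- ,
\end{equation}
where $\xi_t^-=(x_t^-,\lambda_t^-):=M_t\xi_{t-1}$ and $M_t:=S_t\oplus(S_t')^{-1}$. Its dissipation is given by $\sigma(z,0):=0$ and
$$
\sigma(z,t):=|G_t(z)^{1/2}x_t^-(z)|^2+|R_t(z)^{1/2}\lambda_t(z)|^2\qquad(t\geq1).
$$
For $O\subset\Gamma$ we write $\sigma(O):=\sum_{v\in O}\sigma(v)$.
\end{defi}

For each realisation of the circuit, the trajectories form a vector space, and $\sigma(O)$ is a non-negative quadratic form on it. Trajectories are not required to be adapted. Since $(S_t')^{-1}=\Omega S_t\Omega'$, the matrix $M_t$ has norm at most $\kappa$ and only couples sites at distance at most one.

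\begin{lem}\label{lem-rep}
For any $Q\geq0$ and $e\in\RR^{2N}$ there is a trajectory with $\lambda_T=e$ and $x_t=\phi_t(Q)\lambda_t$ for all $t\leq T$. We call it the $(Q,e)$-trajectory.
\end{lem}

\begin{proof}
Set $Q_t^-:=S_t\phi_{t-1}(Q)S_t'$. Starting from $\lambda_T=e$, define
$$
\lambda_t^-:=(I+G_tQ_t^-)^{-1}D_t\lambda_t,\qquad\lambda_{t-1}:=S_t'\lambda_t^-\qquad\mbox{and}\qquad x_t:=\phi_t(Q)\lambda_t .
$$
Then $x_t^-=S_tx_{t-1}=Q_t^-\lambda_t^-$, which gives the second equation in (\ref{ham}). The first one follows by applying (\ref{riccati}) to $\lambda_t$.
\end{proof}

We set $W_t:=\kappa^{-1}(G_t\oplus R_t)$. This matrix is block-diagonal over the sites, and
\begin{equation}\label{W}
0\leq W_t\leq I,\qquad\EE\left[W_t\,|\,\Fa_{t-1}\right]\geq2\varrho\,I .
\end{equation}

\begin{lem}\label{lem-local}
For any trajectory, any site $z$ and any $t\geq1$ we have
\begin{equation}\label{balance}
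\sigma(z,t)=\langle x_t(z),\lambda_t(z)\rangle-\langle x_t^-(z),\lambda_t^-(z)\rangle ,
\end{equation}
together with the bounds
\begin{equation}\label{jump}
|\xi_t(z)-\xi_t^-(z)|\leq2\sqrt{\kappa\,\sigma(z,t)}\qquad\mbox{and}\qquad|W_t(z)^{1/2}\xi_t^-(z)|\leq3\sqrt{\kappa\,\sigma(z,t)}.
\end{equation}
Moreover, for $0\leq k\leq T$,
\begin{equation}\label{global}
\sigma(\Lambda\times(k,T])=\langle x_T,\lambda_T\rangle-\langle x_k,\lambda_k\rangle .
\end{equation}
\end{lem}

\begin{proof}
Substituting (\ref{ham}) in the right-hand side of (\ref{balance}) gives $\sigma(z,t)$. Summing this identity and using $\langle x_t^-,\lambda_t^-\rangle=\langle x_{t-1},\lambda_{t-1}\rangle$ gives (\ref{global}).

We now drop $z$ and $t$ from the notation. Every instrument satisfies $(1-D)^2I\leq G\leq\kappa I$, because $(1-\sech\beta)^2\leq\tanh^2\beta\leq\tanh\beta$. The same bounds hold for $R$. By (\ref{ham}),
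$$
x-x^-=(D-1)x^-+R\lambda\qquad\mbox{and}\qquad\lambda-\lambda^-=(1-D)\lambda+Gx^- .
$$
With $\sigma_1:=|G^{1/2}x^-|$ and $\sigma_2:=|R^{1/2}\lambda|$, these vectors have norms at most $\sigma_1+\sqrt\kappa\,\sigma_2$ and $\sigma_2+\sqrt\kappa\,\sigma_1$. Hence $|\xi-\xi^-|\leq(1+\sqrt\kappa)\sqrt\sigma\leq2\sqrt{\kappa\sigma}$. Finally,
$$
|W^{1/2}\xi^-|\leq|W^{1/2}(x^-,\lambda)|+|\lambda-\lambda^-|\leq\sqrt{\sigma/\kappa}+2\sqrt{\kappa\sigma}\leq3\sqrt{\kappa\sigma}. \qedhere
$$
\end{proof}

\subsection{Observability on light cones}

For a non-empty set $U\subset\Lambda$ and $1\leq n\leq t\leq T$, the cone of height $n$ is
$$
\Ca_n(U,t):=\{(z,k)\,:\,t-n<k\leq t,\ z\in U_k\}\qquad\mbox{with}\qquad U_k:=\{z\,:\,d(z,U)\leq t-k\}.
$$
When $U=\{z\}$ we write $\Ca_n(z,t)$, and call $(z,t)$ the apex. Let $P_k$ be the orthogonal projection of $\RR^{4N}$ on the coordinates belonging to the sites of $U_k$. By locality,
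\begin{equation}\label{cone}
P_kM_k=P_kM_kP_{k-1}.
\end{equation}

We define random subspaces $E_k$ as follows. Let $E_{t-n}$ be the range of $P_{t-n}$. Given $E_{k-1}$, put $E_k^-:=P_kM_kE_{k-1}$. Then let $E_k\subset E_k^-$ be spanned by the eigenvectors, with eigenvalue less than $\varrho$, of the compression of $W_k$ to $E_k^-$.

\begin{defi}
The cone $\Ca_n(U,t)$ is resolved if $E_t=\{0\}$.
\end{defi}

This event depends on the circuit only, and not on any trajectory.

\begin{prop}\label{prop-obs}
If $\Ca_n(U,t)$ is resolved, then every trajectory satisfies
\begin{equation}\label{obs}
\sum_{z\in U}|\xi_t(z)|^2\leq K^n\,\sigma(\Ca_n(U,t)).
\end{equation}
In addition,
\begin{equation}\label{obs-prob}
\PP\left(\Ca_n(U,t)\mbox{ is not resolved}\,|\,\Fa_{t-n}\right)\leq4\,|U_{t-n}|\,e^{-\varrho n}.
\end{equation}
For a family of pairwise disjoint cones, the probability that none is resolved is at most the product of the corresponding bounds in (\ref{obs-prob}).
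\end{prop}

\begin{proof}
Set $\delta_k:=\operatorname{dist}(P_k\xi_k,E_k)$ and $\Sigma_k:=\sum_{z\in U_k}\sigma(z,k)$, so that $\delta_{t-n}=0$. By (\ref{cone}) we can write
$$
P_k\xi_k^-=f+h\qquad\mbox{with}\qquad f\in E_k^-\quad\mbox{and}\quad|h|\leq\kappa\,\delta_{k-1}.
$$
Let $f^\perp$ be the component of $f$ orthogonal to $E_k$. The definition of $E_k$ and (\ref{jump}) give
$$
\sqrt\varrho\,|f^\perp|\leq|W_k^{1/2}f|\leq|W_k^{1/2}P_k\xi_k^-|+|h|\leq3\sqrt{\kappa\Sigma_k}+\kappa\,\delta_{k-1}.
$$
Using (\ref{jump}) once more, we obtain
$$
\delta_k\leq|P_k(\xi_k-\xi_k^-)|+|h|+|f^\perp|\leq L\left(\delta_{k-1}+\sqrt{\Sigma_k}\right)\qquad\mbox{with}\qquad L:=5\kappa/\sqrt\varrho .
$$
By iteration and the Cauchy-Schwarz inequality, $\delta_t^2\leq2L^{2n}\sum_k\Sigma_k$. Since $2L^2=K$, and $\delta_t=|P_t\xi_t|$ on a resolved cone, (\ref{obs}) follows.

Next, let $\theta_k$ be the trace of the compression of $W_k$ to $E_k^-$. The space $E_k^-$ is $\Fa_{k-1}$-measurable, so (\ref{W}) gives
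$$
\EE\left[\theta_k\,|\,\Fa_{k-1}\right]\geq2\varrho\dim E_k^-\qquad\mbox{and}\qquad\theta_k\leq\varrho\dim E_k^-+\left(\dim E_k^--\dim E_k\right).
$$
Therefore
$$
\EE\left[\dim E_k\,|\,\Fa_{k-1}\right]\leq(1-\varrho)\dim E_k^-\leq(1-\varrho)\dim E_{k-1}.
$$
Define $Z_k:=(1-\varrho)^{-(k-t+n)}\dim E_k$ for $t-n\leq k\leq t$, and keep $Z$ constant before and after this interval. This is a non-negative supermartingale with initial value $4|U_{t-n}|$. Its final value is at least $e^{\varrho n}$ if the cone is not resolved. Markov's inequality gives (\ref{obs-prob}).

Given $\Fa_{k-1}$, the variable $Z_k$ depends only on the instruments at the points of the cone with time coordinate $k$. For disjoint cones these variables are conditionally independent, by $\Hyp1$. Their product is therefore a supermartingale as well, and the last assertion follows in the same way.
\end{proof}

The first consequence is a bound that is uniform in the initial condition.

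\begin{cor}\label{cor-apriori}
Suppose that $\Ca_m(U,T)$ is resolved. For any $Q\geq0$ and any unit vector $e$ supported on $U$, the $(Q,e)$-trajectory satisfies
$$
\sigma(\Gamma)\leq\langle e,\phi_T(Q)e\rangle\leq K^m .
$$
\end{cor}

\begin{proof}
The first inequality follows from (\ref{global}), as $\langle x_0,\lambda_0\rangle=\langle Q\lambda_0,\lambda_0\rangle\geq0$. By (\ref{obs}),
$$
\langle e,\phi_T(Q)e\rangle^2=\langle e,x_T\rangle^2\leq K^m\sigma(\Gamma)\leq K^m\langle e,\phi_T(Q)e\rangle . \qedhere
$$
\end{proof}

\subsection{A localisation theorem}

From now until the end of this section we also assume $\Hyp2$. Our aim is the following estimate.

\begin{theo}\label{theo-loc}
For any site $i$ and any $1\leq r\leq T$ there is an event of probability at least $1-Ce^{-cr}$ on which the following holds. Every trajectory such that $\lambda_T(z)=0$ for $d(z,i)<r$ satisfies
$$
|x_T(i)|^2\leq C\,e^{-cr}\,\sigma(\Gamma).
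$$
\end{theo}

We equip $\Gamma$ with the distance $\Delta((i,t),(j,k)):=\max(d(i,j),|t-k|)$. This is the graph distance obtained by joining points with $\Delta=1$. The closed ball $\Ba(w,r)$ has at most $(2r+1)b(r)$ points. By $\Hyp2$ we can fix $n=n(b,p,\kappa)\geq1$ such that
\begin{equation}\label{choice}
2(2\ell+1)\,b(\ell)\sqrt\epsilon\leq e^{-1},\qquad\mbox{where}\qquad\ell:=2n+1\quad\mbox{and}\quad\epsilon:=12\,b(1)\,b(n)\,e^{-\varrho n}.
\end{equation}

\begin{defi}
A point $w=(z,t)\in\Gamma$ is good if $t\geq n+1$ and all the cones of height $n$ with apex in $\Ba(w,1)$ are resolved.
\end{defi}

These cones are contained in $\Ba(w,n)$. The proof of the theorem uses two lemmas. The first bounds the dissipation in a set by the dissipation near its boundary.

\begin{lem}\label{lem-flux}
Let $O\subset\Gamma$ contain no point with time coordinate $0$. Let $O^+$ be the set of points outside $O$ with a neighbour in $O$, and suppose that all its points are good. Every trajectory such that $\lambda_T(z)=0$ whenever $(z,T)\in O$ satisfies
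$$
\sigma(O)\leq4\kappa\,b(1)K^n\sum_{w\in O^+}\sigma(\Ba(w,n)).
$$
\end{lem}

\begin{proof}
We sum (\ref{balance}) over $O$ and shift the time index in the first term. There are no contributions from the times $0$ and $T$ in this shift. Since $\lambda_{t-1}=S_t'\lambda_t^-$ and $x_t^-=S_tx_{t-1}$, we obtain
$$
\sigma(O)=\sum_{t=1}^T\,\sum_{i,j}\left[1_O(j,t-1)-1_O(i,t)\right]\left\langle S_t(i,j)\,x_{t-1}(j),\lambda_t^-(i)\right\rangle .
$$
In a non-zero term, the points $(j,t-1)$ and $(i,t)$ are neighbours, and one of them is a point $w\in O^+$. As $w$ is good, (\ref{obs}) shows that $|\xi_{t-1}(j)|$ and $|\xi_t(i)|$ are at most $(K^n\sigma(\Ba(w,n)))^{1/2}$. By (\ref{jump}) and $K\geq4\kappa$, the norm $|\lambda_t^-(i)|$ is at most twice this quantity. The term is therefore at most $2\kappa K^n\sigma(\Ba(w,n))$. Each $w$ occurs in at most $2b(1)$ terms.
\end{proof}

Set $v_\star:=(i,T)$. Let $\tau(w)$ be the least number of good points on a path from $v_\star$ to $w$, not counting the starting point. For neighbours $v,w$ we have
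\begin{equation}\label{lip}
\tau(w)\leq\tau(v)+1_{\{w\ \mathrm{is\ good}\}} .
\end{equation}
In particular $\tau$ is $1$-Lipschitz, and $\tau(v_\star)=0$.

\begin{lem}\label{lem-perc}
Let $1\leq r\leq T-n-1$, and set $J:=\lfloor r/\ell\rfloor$ and $h:=\min\{\tau(w):\Delta(v_\star,w)\geq r\}$. Then
$$\PP(h\leq J/2)\leq e^{-J}.$$
\end{lem}

\begin{proof}
Suppose that $h\leq J/2$. Then some path from $v_\star$ to distance $r$ stays in $\Ba(v_\star,r)$ and has at most $J/2$ good points after its start. Put $w_0:=v_\star$. As long as the path does not end in $\Ba(w_l,2n)$, let $w_{l+1}$ be the point that follows its last visit to this ball.

Consecutive points $w_l$ are at distance $\ell$, and any two are at distance greater than $2n$. If the construction stops at $w_l$, then $r\leq l\ell+2n$, so $l\geq J$. At least half of the points $w_1,\ldots,w_J$ are not good.

There are at most $((2\ell+1)b(\ell))^J$ possible sequences $(w_1,\ldots,w_J)$ in $\Ba(v_\star,r)$, and $2^J$ subsets of each. All their points have time coordinate at least $n+1$. A point that is not good therefore has an unresolved cone, for which there are at most $3b(1)$ choices. Cones attached to different points $w_l$ are disjoint. By Proposition~\ref{prop-obs}, a given subset with at least $J/2$ points contains no good point with probability at most $\epsilon^{J/2}$. A union bound and (\ref{choice}) give the result.
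\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{theo-loc}]
Replacing $r$ by $r-n-1$ and enlarging $C$, we may assume that $1\leq r\leq T-n-1$. Set $O_k:=\{\tau\leq k\}$ and $\varsigma_k:=\sigma(O_k)$ for $k\in\ZZ$. This sequence is non-decreasing and bounded by $\sigma(\Gamma)$.

Let $0\leq k<h$. Then $O_k\subset\Ba(v_\star,r-1)$. By (\ref{lip}), each $w\in O_k^+$ is good and has $\tau(w)=k+1$, so that $\Ba(w,n)\subset O_{k+n+1}\setminus O_{k-n}$. Lemma~\ref{lem-flux} yields
$$
\varsigma_{k-n}\leq\varsigma_k\leq C_1\left(\varsigma_{k+n+1}-\varsigma_{k-n}\right)\qquad\mbox{with}\qquad C_1:=4\kappa\,b(1)K^n\,\ell\,b(n).
$$
Hence $\varsigma_{k-n}\leq\vartheta\,\varsigma_{k+n+1}$, where $\vartheta:=C_1/(1+C_1)<1$. Since $\Ba(v_\star,m)\subset O_m$, iteration gives, for all $m\geq0$,
$$
\sigma(\Ba(v_\star,m))\leq\varsigma_m\leq\vartheta^{\lfloor(h-m)/\ell\rfloor}\,\sigma(\Gamma).
$$

Take $m:=\lceil\eta r\rceil$ with $\eta\in(0,1]$. Consider the event that $h>J/2$ and that $\Ca_m(i,T)$ is resolved. On this event, (\ref{obs}) gives
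$$
|x_T(i)|^2\leq K^m\,\vartheta^{\lfloor(h-m)/\ell\rfloor}\,\sigma(\Gamma)\leq C\,K^{\eta r}\,\vartheta^{\,r/(2\ell^2)-\eta r/\ell}\,\sigma(\Gamma).
$$
For small enough $\eta=\eta(b,p,\kappa)$, the right-hand side is at most $Ce^{-cr}\sigma(\Gamma)$. By Lemma~\ref{lem-perc}, (\ref{obs-prob}) and $\Hyp2$, the event fails with probability at most $e^{-J}+4b(m)e^{-\varrho m}\leq Ce^{-cr}$.
\end{proof}

\section{Conditional states}

\subsection{Clustering and area laws}\label{sec-area}

The next lemma bounds entanglement by the covariances across the cut. Its proof is deferred to the Appendix.

\begin{lem}\label{lem-ent}
Let $\alpha>0$ and $0<s\leq\min(1,2\alpha)$. There is a constant $C_{\alpha,s}$ such that for every pure Gaussian state with covariance $V$ and every $A\subset\Lambda$,
$$
\Ent_\alpha(V(A))\leq C_{\alpha,s}\sum_{i\in A,\ j\notin A}\Vert V(i,j)\Vert^s .
$$
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{theo-1}]
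We may precede the circuit by any number of steps in which the gate is the identity and every site is projected on a coherent state. These steps satisfy $\Hyp0$ and $\Hyp1$, and they leave the vacuum unchanged. Thus $V_t$ is the value at time $T$ of the flow of a longer circuit, with $T$ as large as we wish.

By Corollary~\ref{cor-apriori} and (\ref{obs-prob}), for all $m\geq1$,
$$
\PP\left(\Vert V_t(j,j)\Vert>K^m\right)\leq4\,b(m)\,e^{-\varrho m}\leq C\,e^{-\varrho m/2}.
$$
With $s_0:=\varrho/(8\log K)$, this gives $\EE\Vert V_t(j,j)\Vert^{2s_0}\leq C$. Since $V_t\geq0$, we have $\Vert V_t(i,j)\Vert^2\leq\Vert V_t(i,i)\Vert\,\Vert V_t(j,j)\Vert$, and so
\begin{equation}\label{moment}
\EE\left[\Vert V_t(i,j)\Vert^{2s_0}\right]\leq C\qquad\mbox{for all } i,j .
\end{equation}

Now let $r:=d(i,j)\geq1$, and let $c_0$ be the rate in Theorem~\ref{theo-loc}. Put $m:=\lceil c_0r/(2\log K)\rceil$. With probability at least $1-Ce^{-cr}$, the event of that theorem occurs and $\Ca_m(j,T)$ is resolved. For each unit vector $e$ supported at $j$, the $(I,e)$-trajectory then satisfies
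$$
|V_t(i,j)\,e(j)|^2=|x_T(i)|^2\leq Ce^{-c_0r}K^m\leq Ce^{-c_0r/2}.
$$
On the complementary event we use (\ref{moment}) and the Cauchy-Schwarz inequality. This proves (\ref{clustering}).

For (\ref{area}), take $s:=\min(s_0,2\alpha)$ and $c_\alpha:=cs/s_0$. By Jensen's inequality, $\EE\Vert V_t(i,j)\Vert^s\leq Ce^{-c_\alpha d(i,j)}$. A geodesic from $i\in A$ to $j\notin A$ passes through a site of $\partial A$. Consequently
$$
\sum_{i\in A,\ j\notin A}e^{-c_\alpha d(i,j)}\leq|\partial A|\,\Big(\sum_{r\geq0}b(r)\,e^{-c_\alpha r}\Big)^2 .
$$
The series converges by $\Hyp2$. As $V_t$ is pure, Lemma~\ref{lem-ent} applies and completes the proof.
\end{proof}

\subsection{Purification}\label{sec-pur}

We first reduce non-Gaussian initial states to the Riccati flow.

\begin{lem}\label{lem-nongauss}
Fix a realisation of an outcome-blind circuit, and an initial state with second moment matrix $Q$. If $\phi_t(Q)\leq(1+\delta)V_t$ for some $\delta\geq0$, then for every $A\subset\Lambda$,
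$$
\overline{\Ent}_t(A)\leq\Ent_1(V_t(A))+|A|\sqrt{2\delta}.
$$
\end{lem}

\begin{proof}
The matrix $Q$ is also the covariance of a centred Gaussian state. For that Gaussian input, the conditional mean at time $t$ is a linear function $m_t(y)$ of the outcomes $y$. Consider the channel that runs the circuit, displaces the state by $-m_t(y)$, and discards $y$. It is a Gaussian channel without displacement, and it sends the Gaussian input to a state with second moment matrix $\phi_t(Q)$. The actual input has the same second moments, and hence so does its output.

A displacement acts on each site separately, so it preserves the entropy of $A$. Concavity of the entropy and the maximum entropy property then give
$$
\overline{\Ent}_t(A)\leq\Ent_1\left((1+\delta)V_t(A)\right).
$$
The function $\nu\operatorname{artanh}(1/\nu)$ is decreasing on $(1,\infty)$. It follows that $g_1((1+\delta)\nu)-g_1(\nu)$ is non-increasing in $\nu\geq1$. This difference is therefore at most $g_1(1+\delta)\leq\operatorname{arccosh}(1+\delta)\leq\sqrt{2\delta}$. It remains to sum over the symplectic eigenvalues of $V_t(A)$.
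\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{theo-2}]
Take $T=r=t$ in Theorem~\ref{theo-loc}, and let $c_0$ be its rate. Put $m:=\lceil\eta t\rceil$ with $\eta:=\min(1,c_0/(8\log K))$. With probability at least $1-CNe^{-ct}$, the event of that theorem occurs for every $i$, and $\Ca_m(j,t)$ is resolved for every $j$. We work on this event.

Let $Q\geq0$, and let $e$ be a unit vector supported at one site. The difference between the $(Q,e)$-trajectory and the $(I,e)$-trajectory is a trajectory with
$$
\lambda_T=0,\qquad x_T=(\phi_t(Q)-V_t)\,e\qquad\mbox{and}\qquad\sigma(\Gamma)\leq4K^m .
$$
The last bound follows from Corollary~\ref{cor-apriori}, since $\sigma(\Gamma)$ is a non-negative quadratic form. By Theorem~\ref{theo-loc}, each block of $\phi_t(Q)-V_t$ has norm at most $Ce^{-c_0t/2}K^{m/2}$. By (\ref{pure}) and Corollary~\ref{cor-apriori}, we also have $\Vert V_t^{-1}\Vert=\Vert V_t\Vert\leq\tr V_t\leq2NK^m$. Thus
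$$
\Vert V_t^{-1/2}(\phi_t(Q)-V_t)V_t^{-1/2}\Vert\leq CN^2K^{3m/2}e^{-c_0t/2}\leq CN^2e^{-c_0t/4}.
$$
For $t\geq C\log(2N)$, the prefactors here and in the probability bound are absorbed by decreasing $c$. This gives (\ref{forget}), and (\ref{nongauss}) follows from Lemma~\ref{lem-nongauss}. Finally, $\Ent_1(V_t)=0$ because $V_t$ is pure.
\end{proof}

\begin{proof}[\bf Proof of the first assertion of Theorem~\ref{theo-3}]
We use cones with $U=\Lambda$, which we call slabs. Take $T=t$, and set
$$
n:=\lceil\varrho^{-1}\log(8N)\rceil,\qquad m:=\lceil\varrho^{-1}\log(8N/\delta)\rceil\qquad\mbox{and}\qquad M:=\lfloor(t-m)/n\rfloor .
$$
We have $K^n\leq(2N)^{a_0}$ and $m\leq a_0\log(N/\delta)$ for some $a_0=a_0(p,\kappa)$. Hence, if $a$ is large enough,
\begin{equation}\label{M}
M\geq16K^n\log(2K^{2m}/\delta).
\end{equation}

By (\ref{obs-prob}), the final slab $\Ca_m(\Lambda,t)$ is resolved with probability at least $1-\delta/2$. Each slab $\Ca_n(\Lambda,ln)$, $1\leq l\leq M$, is resolved with probability at least $1/2$ given the past. By the Azuma-Hoeffding inequality, at least $M/4$ of them are resolved, except with probability $e^{-M/8}\leq\delta/2$. We work on the intersection of these two events.

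For any unit vector $e$, consider again the difference of the $(Q,e)$- and $(I,e)$-trajectories. Set $J_k:=\sigma(\Lambda\times(k,t])$. This sequence is non-increasing, and $J_0\leq4K^m$ by Corollary~\ref{cor-apriori}. Since $\lambda_t=0$, formula (\ref{global}) gives $J_k=-\langle x_k,\lambda_k\rangle\leq|\xi_k|^2$. If $\Ca_n(\Lambda,k)$ is resolved, then (\ref{obs}) yields
$$
J_k\leq K^n(J_{k-n}-J_k),\qquad\mbox{and so}\qquad J_k\leq e^{-1/(2K^n)}J_{k-n}.
$$
Applying (\ref{obs}) to the final slab, we obtain
$$
|(\phi_t(Q)-V_t)e|^2\leq K^mJ_{t-m}\leq4K^{2m}e^{-M/(8K^n)}.
$$
Corollary~\ref{cor-apriori} also gives $\Vert V_t^{-1}\Vert=\Vert V_t\Vert\leq K^m$. The relative error is thus at most $2K^{2m}e^{-M/(16K^n)}$, which is at most $\delta$ by (\ref{M}).
\end{proof}

\section{Some applications}

\subsection{Random brickwork models}\label{sec-zhou}

In the circuit of Zhou and Chen \cite{zhou}, $\Lambda$ is a chain and the initial state is the vacuum. A layer of gates consists of random beam splitters on alternate bonds, random phase shifts, and one-mode squeezers with parameter uniform in $[0,1]$. Including the gates of step $t$ in $\Fa_{t-1}$, we get $\Hyp0$ with $\kappa=e$. Condition $\Hyp2$ holds with $b(r)=2r+1$.

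Two kinds of monitoring are considered there. In the first, each site is projected on the vacuum with probability $p$, so that $\EE[G_t(z)]=pI$. In the second, $e^{-\beta\hat n}$ is applied to every site, so that $G_t(z)=(\tanh\beta)I$. Both satisfy $\Hyp1$, and Theorem~\ref{theo-1} gives the following.

\begin{cor}
In both models of \cite{zhou}, for every $p>0$, respectively $\beta>0$, the expected entanglement entropy of an interval is bounded uniformly in the time, the interval and the length of the chain. This holds for each R\'enyi order $\alpha>0$.
\end{cor}

\subsection{Homodyne models}

Suppose that each site is measured with probability $p_1$, with strength $\gamma$, along a uniformly random direction. Then $\EE[G_t(z)]=(\gamma p_1/2)I$, so $\Hyp1$ holds. The same is true if position or momentum is selected by a fair coin.

Measuring one fixed quadrature is not enough. Take two modes, and let the gate divide $\hat q_1+\hat q_2$ by $2$ and $\hat q_1-\hat q_2$ by $4$, while it multiplies the conjugate momenta by the same factors. Measure both positions at every step with $\gamma=1$. Starting from the vacuum, the sum and difference modes have covariances $\operatorname{diag}(1/z_\pm,z_\pm)$, and (\ref{riccati}) becomes
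$$
z_+\mapsto4z_++1\qquad\mbox{and}\qquad z_-\mapsto16z_-+1 .
$$
The symplectic eigenvalue of the first site satisfies $\nu^2=(z_++z_-)(1/z_++1/z_-)/4\rightarrow\infty$. The entanglement is therefore unbounded, although every site is measured at every step.

\subsection{Slow purification on the complete graph}\label{sec-slow}

We now prove the second assertion of Theorem~\ref{theo-3}. The idea is to collect the rare modes that have been squeezed for a long time without being measured, and to use them as ancillas in an erasure code. The code, a random interferometer fed with squeezed states, is of the type introduced in \cite{arzani}.

\subsubsection{The circuit}

Let $m:=\lceil N^{1/4}\rceil$, $n:=2m+1$ and $L:=\lceil\log N\rceil$. We split $\Lambda$ into a register of $n$ sites and a reservoir. At each step every reservoir site is squeezed by $(\hat q,\hat p)\mapsto(e^{-1}\hat q,e\,\hat p)$. The reservoir is started from the vacuum at time $-L$ and monitored from then on. Its history up to time $0$ is included in $\Fa_0$.

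A reservoir site is {\em ready} at time $t\geq1$ if it was measured at time $t-L-1$ and at none of the times $t-L,\ldots,t-1$. Such a site was not ready at any of these latter times. The gate at time $t$ is the product of three operations.
\begin{enumerate}
\item Squeeze the reservoir. If $t\geq2$, apply to the register the decoder defined below. Call $(\bar q_t,\bar p_t)$ the resulting quadratures of the first register site.
\item Swap the other $2m$ register sites with ready sites, and rotate the phases of the last $m$ by $\pi/2$.
\item Apply $(\hat q,\hat p)\mapsto(O_t\hat q,O_t\hat p)$ to the register. Here $O_t=[u,X,Y]$ is an independent Haar orthogonal matrix, included in $\Fa_{t-1}$, with blocks of $1$, $m$ and $m$ columns.
\end{enumerate}
The sites brought in by the swap have only been squeezed since their last measurement. They are thus in a product of squeezed vacua, with covariance entry $e^{-2(L+1)}\leq N^{-2}$ in the squeezed direction. After the gate, $u'\hat q=\bar q_t$ and $u'\hat p=\bar p_t$, while $X'\hat q$ and $Y'\hat p$ list the squeezed quadratures.

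Let $I_t$ be the set of register sites measured at time $t$. Step $t$ {\em succeeds} if at least $2m$ sites are ready, and if $|X'v|\geq1/4$ and $|Y'v|\geq1/4$ for every unit vector $v$ supported on $I_t$. In that case there are $\zeta_1,\zeta_2\in\RR^m$, of norm at most $4$, such that
$$
f:=u+X\zeta_1\qquad\mbox{and}\qquad h:=u+Y\zeta_2
$$
vanish on $I_t$. The decoder at time $t+1$ is $(\hat q,\hat p)\mapsto(F\hat q,(F')^{-1}\hat p)$, where
$$
F:=\begin{pmatrix}1&0&0\\0&I&0\\-\zeta_2&0&I\end{pmatrix}\begin{pmatrix}1&\zeta_1'&0\\0&I&0\\0&0&I\end{pmatrix}O_t'.
$$
The first row of $F$ is $f'$. Since $Fh$ is the first basis vector, the first row of $(F')^{-1}$ is $h'$. We have $\Vert F^{\pm1}\Vert\leq25$, and the second and third operations are orthogonal, so $\Hyp0$ holds with $\kappa=25$. Whenever the construction cannot be continued, we use identity gates from then on.

\subsubsection{The probability of success}

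For a fixed unit vector $v$, the variables $|X'v|^2$ and $|Y'v|^2$ have the $\mathrm{Beta}(m/2,(m+1)/2)$ law. Hence, for large $n$, each is at most $1/4$ with probability at most $e^{-c_0n}$, for an absolute constant $c_0>0$. Put $p_0:=\min(1/10,c_0/(4\log9))$.

The set $I_t$ is independent of $O_t$, and $|I_t|\leq2p_0n$ except with probability exponentially small in $n$. The unit sphere of $\RR^{I_t}$ has a $(1/4)$-net with at most $9^{|I_t|}$ points. Since $X'$ and $Y'$ are contractions, lower bounds of $1/2$ on this net imply the required lower bounds of $1/4$. These therefore fail with probability at most $2e^{-c_0n/2}$ when $|I_t|\leq2p_0n$.

The number of ready sites is binomial, with mean $(N-n)\,p\,(1-p)^L\geq N^{4/5}$ for large $N$. It is less than $2m$ with probability at most $e^{-N^{4/5}/8}$. By a union bound, all steps up to time $\sqrt N$ succeed with probability tending to one. We fix such a circuit.

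\subsubsection{The remaining entropy}

Add a reference mode $(\hat q_\circ,\hat p_\circ)$, on which the circuit does not act. For a linear observable $\hat o$, let $\Vert\hat o\Vert_2:=\langle2\hat o^2\rangle^{1/2}$ in the state averaged over the outcomes. Prepare the reference and the first register site in a two-mode squeezed vacuum with
$$
\Vert\hat q_\circ-\bar q_1\Vert_2\leq1/4\qquad\mbox{and}\qquad\Vert\hat p_\circ+\bar p_1\Vert_2\leq1/4 .
$$
The rest of the register starts in the vacuum. We let $Q$ be the initial covariance of $\Lambda$.

The measurements at time $t$ do not act on the observables
$$
\bar q_{t+1}=f'\hat q=\bar q_t+\zeta_1'X'\hat q\qquad\mbox{and}\qquad\bar p_{t+1}=h'\hat p=\bar p_t+\zeta_2'Y'\hat p .
$$
Each added term has norm at most $4/N$. Thus, for $t\leq\sqrt N$ and $N\geq256$, the observables $\hat q_\circ-f'\hat q$ and $\hat p_\circ+h'\hat p$ have norm at most $1/2$ at time $t$. Their conditional covariance matrix does not depend on the outcomes, and it is dominated by their averaged second moment matrix. Its determinant is therefore at most $1/16$.

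Let $\mathbf V$ be the conditional covariance of the reference together with $\Lambda$, and let $\mathbf V_\circ$ be its reference block. The $(2\times2)$ covariance matrix just considered dominates the Schur complement of the block $\mathbf V(\Lambda)$ in $\mathbf V$. The joint state is pure, so by (\ref{pure}) this Schur complement is $(\omega\mathbf V_\circ\omega')^{-1}$. Hence the reference has symplectic eigenvalue $(\det\mathbf V_\circ)^{1/2}\geq4$. Using purity again,
$$
\Ent_1(\phi_t(Q))=\Ent_1(\mathbf V_\circ)\geq g_1(4)>1 .
$$
The proof of Theorem~\ref{theo-3} is complete.\qed

\section*{Appendix}

\subsection*{Proof of formula (\ref{riccati})}

We scale phase space so that the Wigner function of a state with covariance $V$ has covariance $V$. Each instrument is a symplectic coupling to vacuum modes, followed by a measurement of commuting quadratures. It therefore acts on Wigner functions as a classical linear observation. Below, $x$ and $x^+$ are the coordinates of the site before and after the instrument, $y$ is the rescaled outcome, and $w_1,w_2$ are independent standard Gaussian variables.

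For a homodyne measurement, the noises are scalar and
$$
y=\sqrt\gamma\,u'x+w_1,\qquad x^+=x+\sqrt\gamma\,\omega u\,w_2 .
$$
For a heterodyne measurement, the mode meets a vacuum mode on a beam splitter of transmissivity $\chi:=e^{-2\beta}$, and the reflected mode is projected on a coherent state. The noises are two-dimensional and
$$
x^+=\sqrt\chi\,x+\sqrt{1-\chi}\,w_1,\qquad y=\sqrt{1-\chi}\,x-\sqrt\chi\,w_1+w_2 .
$$
Regressing $w_1$ on $w_2-\sqrt\chi\,w_1$ gives
$$
x^+=\frac{2\sqrt\chi}{1+\chi}\,x-\frac{\sqrt{\chi(1-\chi)}}{1+\chi}\,y+w_3 ,
$$
where $w_3$ is independent of $(x,y)$ and has covariance $\frac{1-\chi}{1+\chi}I$. Note that $\frac{2\sqrt\chi}{1+\chi}=\sech\beta$ and $\frac{1-\chi}{1+\chi}=\tanh\beta$.

In both cases $y$ is an observation of $x$ with information matrix $G$. Also, $x^+$ is the sum of $Dx$, a linear function of $y$, and an independent noise with covariance $R$. Conditioning on all the outcomes replaces $V^-$ by $V^-(I+G_tV^-)^{-1}$, and (\ref{riccati}) follows.\qed

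\subsection*{Proof of Lemma~\ref{lem-ent}}

By monotonicity in $\alpha$ we may assume that $\alpha\leq1/2$. Put $\mu:=\sqrt{\nu^2-1}$. By (\ref{renyi}), the continuous function $g_\alpha(\nu)$ is $O(\mu^{2\alpha})$ as $\mu\rightarrow0$, and $O(\log\mu)$ as $\mu\rightarrow\infty$. Hence $g_\alpha(\nu)\leq C_{\alpha,s}\,\mu^s$ for all $\nu\geq1$.

Let $B:=\Lambda\setminus A$. We take the block indexed by $A$ in $V\Omega V=\Omega$ and multiply it on the left by $\Omega(A)$. This gives
$$
\left[\Omega(A)V(A,B)\right]\left[\Omega(B)V(B,A)\right]=-I-\left[\Omega(A)V(A)\right]^2 .
$$
The eigenvalues of the right-hand side are the numbers $\mu_k^2=\nu_k^2-1$, each taken twice, where $\nu_k$ are the symplectic eigenvalues of $V(A)$. Both factors on the left have the singular values of $V(A,B)$. By (\ref{weyl}),
$$
2\sum_k\mu_k^s\leq\sum_ks_k(V(A,B))^s\leq2\sum_{i\in A,\ j\in B}\Vert V(i,j)\Vert^s ,
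$$
since each block has at most two non-zero singular values. The lemma follows from (\ref{renyi}).\qed

\end{document}
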